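\documentclass[a4paper]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\sC}{{\it C*}-}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mT}{\mathcal T}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\oro}{\mO_\rho}
\newcommand{\om}{\omega}
\newcommand{\ra}{\rightarrow}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\End}{{\bf end}}

\title{Tensor \sC Categories as Endomorphisms of \sC Algebras and of Continuous Fields of Cuntz Algebras}
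\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is shown that every tensor \sC category is equivalent to a full subcategory of the endomorphisms of a unital \sC algebra. Neither conjugates nor simplicity of the identity object are assumed. The endomorphisms can be chosen unital if and only if tensoring on the right is isometric. For the powers of one object, a necessary and sufficient condition for injectivity is given in terms of the Doplicher-Roberts algebra. If the category has enough right inverses, the algebra can be taken to be a continuous field of simple \sC algebras over the spectrum $\Omega$ of the intertwiners of the identity object. In particular, every separable tensor \sC category with conjugates is a full category of endomorphisms of the trivial field of Cuntz algebras $C(\Omega)\otimes\mO_2$.
\end{abstract}

\section{Introduction.}

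The axioms of a tensor \sC category were abstracted from superselection theory, where the objects are endomorphisms of a \sC algebra and the arrows are all their intertwiners. One may ask whether anything was lost in the abstraction. Doplicher and Roberts \cite{DR89} attach to an object $\rho$ a \sC algebra $\oro$ (the DR-algebra) with a canonical endomorphism. Vasselli \cite{Vas03} began the study of this construction for categories with $(\iota,\iota)=C(\Omega)$, where it produces continuous fields over $\Omega$. However, the canonical endomorphism may have too many intertwiners. For example, if $(\rho^r,\rho^s)=\delta_{rs}\bC$ then $\oro=\bC$. The {\em realization problem} asks for an algebra on which the intertwiners are exactly the given arrows.

For categories with conjugates and $(\iota,\iota)=\bC$ the problem has been solved in several forms. Realizations on factors were obtained in \cite{Pop95,HY00,Yam03} and realizations on \sC algebras in \cite{Yua19,HH20}. Kitamura \cite{Kit24} proved that every countable category of this kind is realized on the Cuntz algebra $\mO_2$. Categories with non simple identity object are analyzed in \cite{Vas07,Zit07}. The lack of a realization theorem for them is pointed out in \cite{GL19}, and the case with conjugates and finite dimensional centers is treated, with von Neumann algebras, in \cite{GY23}. Faithful representations of general categories, with no requirement of fullness, are studied in \cite{Fer24}. Here we solve the problem for arbitrary tensor \sC categories. The paper is organized in the following way.

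In section 2 we fix the terminology and state the results that are used without proof.

In section 3 we introduce enlargements of a tensor \sC category. We prove that a category is realized by unital endomorphisms if and only if $t\mapsto t\times 1_\rho$ is isometric, which is just the hypothesis under which DR-algebras are defined (Thm.~\ref{thm_unital}). We also determine when the powers of an object come from an injective unital endomorphism (Thm.~\ref{thm_inj}).

In section 4 we associate a Toeplitz-Pimsner algebra to a category, and deduce that {\em every} tensor \sC category has a realization, on an algebra that is nuclear if the algebras $(\sigma,\sigma)$ are (Thm.~\ref{thm_all}). The use of bimodules with infinite multiplicity goes back to Kumjian \cite{Kum04}, and Fock modules were applied to categories with conjugates in \cite{Yua19,HH20,Kit24}. The point here is that natural completely positive maps can replace conjugates, and that they control the intertwiners and the ideals at once.

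In section 5 we prove that a category with enough right inverses is realized on a continuous field of simple algebras, and on $C(\Omega)\otimes\mO_2$ in the separable nuclear case (Thm.~\ref{main-thm}). This covers all separable categories with conjugates, with no assumption on the dimension of $\Omega$, on local triviality or on standard solutions (Cor.~\ref{cor_conj}). When $\Omega$ is a point, that corollary is Kitamura's theorem. For the categories defined by monoidal groupoids, right inverses are also necessary for a realization on a simple algebra (Prop.~\ref{prop_grp}).

\section{Preliminaries.}

\subsection{Endomorphisms and DR-Algebras.}

Throughout, $\mC$ is a small strict tensor \sC category \cite{DR89,LR97} with identity object $\iota$ and $1_\iota\neq0$. We write $(\rho,\sigma)$ for the arrows from $\rho$ to $\sigma$ and $\times$ for the tensor product of arrows, and we put $(\iota,\iota)=C(\Omega)$. We call $\mC$ {\em separable} if it has countably many objects and separable spaces of arrows. Up to equivalence, it is enough to have countably many unitary equivalence classes of objects.

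A {\em representation} of a \sC category $\mM$ is a $*$-functor into Hilbert spaces. Equivalently, it is a nondegenerate representation of the linking algebra $L(\mM)$, the \sC completion of $\bigoplus_{\sigma,\tau}\mM(\sigma,\tau)$. The identity arrows are orthogonal projections in $L(\mM)$, and their finite sums form an approximate unit.

Let $A$ be a unital \sC algebra. The tensor \sC category $\End A$ has as objects the endomorphisms of $A$, not necessarily unital, and arrows
$$
(\alpha,\beta):=\{x\in\beta(1)A\alpha(1): x\alpha(a)=\beta(a)x,\ a\in A\}.
$$
Objects are multiplied by composition, and $x\times y:=x\alpha(y)$ for $x\in(\alpha,\beta)$.

\begin{defn}
A realization of $\mC$ on $A$ is a fully faithful $*$-functor $\rho\mapsto\alpha_\rho$ from $\mC$ into $\End A$ with $\alpha_\iota=id$, together with natural unitary arrows $J_{\rho,\sigma}\in(\alpha_\rho\alpha_\sigma,\alpha_{\rho\sigma})$ such that $J_{\iota,\rho}$ and $J_{\rho,\iota}$ are identities and
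\begin{equation}
\label{eq_ass}
J_{\rho\sigma,\tau}(J_{\rho,\sigma}\times1)=J_{\rho,\sigma\tau}(1\times J_{\sigma,\tau}).
\end{equation}
It is called unital (injective) if every $\alpha_\rho$ is unital (injective).
\end{defn}

A realization identifies the center of $A$ with $C(\Omega)$. By (\ref{eq_ass}), the $J$'s identify $(\rho_1\cdots\rho_r,\sigma_1\cdots\sigma_s)$ with the subspace $(\alpha_{\rho_1}\cdots\alpha_{\rho_r},\alpha_{\sigma_1}\cdots\alpha_{\sigma_s})$ of $A$. If the realization is unital, then under these identifications
\begin{equation}
\label{eq_strict}
t\times1_\rho=t,\qquad 1_\rho\times t=\alpha_\rho(t).
\end{equation}

Suppose that tensoring on the right by $1_\rho$ is isometric, and let $\oro^k$ be the Banach space inductive limit of the $(\rho^r,\rho^{r+k})$ along this operation. The DR-algebra $\oro$ is the \sC algebra with a circle action whose spectral subspaces are the $\oro^k$ (\cite{DR89}, \S4). Its canonical endomorphism $\widehat\rho(t):=1_\rho\times t$ commutes with the circle action and satisfies
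\begin{equation}
\label{eq_can}
t\,\widehat\rho^{\,r}(x)=\widehat\rho^{\,s}(x)\,t,\qquad t\in(\rho^r,\rho^s),\ x\in\oro .
\end{equation}
If tensoring on the left is isometric too, then $\widehat\rho$ is injective on $\oro^0$, hence on $\oro$.

\subsection{Fibers and Right Inverses.}

A function $f\in C(\Omega)$ acts on $t\in(\rho,\sigma)$ by $t\mapsto f\times t$. We do not assume that this coincides with $t\times f$. Let $C_\om$ be the ideal of functions vanishing at $\om\in\Omega$. We denote by $t_\om$ the class of $t$ in the {\em fiber} $(\rho,\sigma)_\om:=(\rho,\sigma)/C_\om(\rho,\sigma)$.

\begin{defn}
A transfer map from $\rho$ to $\tau$ is a family of bounded linear maps $\Phi_{\sigma,\sigma'}:(\sigma\rho,\sigma'\rho)\ra(\sigma\tau,\sigma'\tau)$ with the following properties:
\begin{itemize}
\item[{\em (1)}] $\Phi_{\pi,\pi'}((s'\times1_\rho)\,t\,(s\times1_\rho))=(s'\times1_\tau)\,\Phi_{\sigma,\sigma'}(t)\,(s\times1_\tau)$ for $s\in(\pi,\sigma)$, $s'\in(\sigma',\pi')$;
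\item[{\em (2)}] $\Phi_{\pi\sigma,\pi\sigma'}(1_\pi\times t)=1_\pi\times\Phi_{\sigma,\sigma'}(t)$;
\item[{\em (3)}] the matrix $(\Phi_{\sigma_l,\sigma_k}(t_k^*t_l))_{k,l}$ is positive for every finite family $t_k\in(\sigma_k\rho,\pi)$.
\end{itemize}
A right inverse of $\rho$ is a transfer map from $\rho$ to $\iota$. We say that $\mC$ has enough right inverses if, whenever $t\in(\rho,\sigma)$ and $t_\om\neq0$, some right inverse $\Phi$ of $\rho$ satisfies $\Phi_{\iota,\iota}(t^*t)(\om)\neq0$.
\end{defn}

The operation $t\mapsto t\times1_\tau$ is a transfer map from $\iota$ to $\tau$. Right inverses are the completely positive version of those of Longo and Roberts \cite{LR97}.

\begin{lem}
\label{lem_conj}
If $\mC$ has conjugates, then it has enough right inverses and every $(\rho,\rho)$ is nuclear.
\end{lem}

\begin{proof}
Let $R\in(\iota,\bar\rho\rho)$, $\bar R\in(\iota,\rho\bar\rho)$ solve the conjugate equations. Then
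$$
\Phi_{\sigma,\sigma'}(t):=(1_{\sigma'}\times\bar R^*)(t\times1_{\bar\rho})(1_\sigma\times\bar R)
$$
is a right inverse of $\rho$. For $t\in(\rho,\sigma)$ put $t':=(t\times1_{\bar\rho})\bar R$. We have $t'^*t'=\Phi_{\iota,\iota}(t^*t)$ and $t=(1_\sigma\times R^*)(t'\times1_\rho)$. The last expression is $C(\Omega)$-linear in $t'$, so
$$
\|t_\om\|^2\leq\|R\|^2\,\Phi_{\iota,\iota}(t^*t)(\om).
$$
This proves the first assertion. It also gives a positive functional on $(\rho,\rho)_\om$ which is bounded below on the positive elements of norm one. There cannot be infinitely many orthogonal such elements, so $(\rho,\rho)_\om$ is finite dimensional. Every irreducible representation of $(\rho,\rho)$ factors through a fiber. Thus $(\rho,\rho)$ is of type I, hence nuclear.
\end{proof}

\subsection{Toeplitz-Pimsner Algebras and $\mO_2$.}

Let $E$ be a right Hilbert module over a \sC algebra $L$, with a nondegenerate left action of $L$ by adjointable operators. The Toeplitz-Pimsner algebra $\mT_E$ is the universal \sC algebra generated by $L$ and an $L$-bimodule map $\xi\mapsto T_\xi$, $\xi\in E$, with $T_\xi^*T_\eta=\langle\xi,\eta\rangle$. We shall use the following results.

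\begin{thm}[\cite{Pim97,Kat04}]
\label{thm_pim}
The representation of $\mT_E$ by creation operators on the Fock module $\mF(E):=\bigoplus_{k\geq0}E^{\otimes k}$ is faithful. If $L$ is nuclear, so is $\mT_E$.
\end{thm}

\begin{thm}[Kirchberg, see \cite{Gab20}]
\label{thm_kir}
If $A$ and $B$ are unital, separable, nuclear \sC algebras with homeomorphic primitive ideal spaces, then $A\otimes\mO_2\simeq B\otimes\mO_2$.
\end{thm}

\begin{lem}
\label{lem_o2}
A realization of $\mC$ on $A$ induces one on $A\otimes\mO_2$. If every $\alpha_\rho(1)$ is a full projection, there is a unital realization on $A\otimes\mO_2$.
\end{lem}

\begin{proof}
An element $x\in(\alpha_\rho\otimes id,\alpha_\sigma\otimes id)$ commutes with $1\otimes\mO_2$. Its slices by functionals on $A$ are therefore scalars, so $x\in A\otimes1$. This proves the first assertion.

If $p\in A$ is a full projection, then $p\otimes1$ is full and equivalent to the sum of two copies of itself. Hence it is properly infinite with trivial $K_0$-class, and the same holds for the identity. By \cite{Cun81} two such projections are equivalent. We can thus choose isometries $w_\rho$ with $w_\iota=1$ and $w_\rho w_\rho^*=\alpha_\rho(1)\otimes1$, and transport the realization to the endomorphisms $w_\rho^*(\alpha_\rho\otimes id)(\cdot)w_\rho$.
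\end{proof}

\section{Enlargements of Tensor \sC Categories.}

Our realizations are obtained by adding to $\mC$ arrows that can be tensored on the left only.

\begin{defn}
An enlargement of $\mC$ is a \sC category $\mM\supseteq\mC$, with the same objects and identity arrows, together with $*$-functors
$$
\mM(\sigma,\tau)\ni x\mapsto\pi\cdot x\in\mM(\pi\sigma,\pi\tau)
$$
extending $t\mapsto1_\pi\times t$, such that $\iota\cdot x=x$, $\pi\cdot(\pi'\cdot x)=(\pi\pi')\cdot x$ and
\begin{equation}
\label{eq_nat}
(s\times1_\tau)(\pi\cdot x)=(\pi'\cdot x)(s\times1_\sigma),\qquad s\in(\pi,\pi').
\end{equation}
\end{defn}

Given an enlargement, we put $A:=\mM(\iota,\iota)$ and
$$
N(\rho,\sigma):=\{x\in\mM(\rho,\sigma): x(\rho\cdot a)=(\sigma\cdot a)x,\ a\in A\}.
$$
By (\ref{eq_nat}) we have $(\rho,\sigma)\subseteq N(\rho,\sigma)$.

\begin{lem}
\label{lem_fun}
Suppose that every $\mM(\rho,\iota)$ contains an isometry $V_\rho$, where $V_\iota=1$, and that $N(\rho,\sigma)=(\rho,\sigma)$ for all $\rho,\sigma$. Then
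$$
\alpha_\rho(a):=V_\rho(\rho\cdot a)V_\rho^*,\qquad \alpha(t):=V_\sigma tV_\rho^*,\quad t\in(\rho,\sigma),
$$
is a realization of $\mC$ on $A$. It is unital if the $V_\rho$ are unitary.
\end{lem}

\begin{proof}
We have $(\alpha_\rho,\alpha_\sigma)=V_\sigma N(\rho,\sigma)V_\rho^*$, so $\alpha$ is fully faithful. The isometry $V_{\rho,\sigma}:=V_\rho(\rho\cdot V_\sigma)$ satisfies $\alpha_\rho\alpha_\sigma(a)=V_{\rho,\sigma}(\rho\sigma\cdot a)V_{\rho,\sigma}^*$. Thus $J_{\rho,\sigma}:=V_{\rho\sigma}V_{\rho,\sigma}^*$ is a unitary arrow. For $s\in(\rho,\rho')$ and $t\in(\sigma,\sigma')$, equation (\ref{eq_nat}) gives
$$
\alpha(s)\times\alpha(t)=V_{\rho',\sigma'}(s\times t)V_{\rho,\sigma}^*,
$$
so $J$ is natural. Finally, both sides of (\ref{eq_ass}) are equal to
$$
V_{\rho\sigma\tau}(\rho\sigma\cdot V_\tau)^*(\rho\cdot V_\sigma)^*V_\rho^* .
$$
\end{proof}

Let $\mM$ be an enlargement and let $\{\tau_i,\rho_i\}$ be a family of pairs of objects. Consider the universal \sC category generated by $\mM$ and unitaries $u_{i,\sigma}$ from $\sigma\tau_i$ to $\sigma\rho_i$, one for each $i$ and each object $\sigma$, subject to
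\begin{equation}
\label{eq_free}
(s\times1_{\rho_i})u_{i,\sigma}=u_{i,\sigma'}(s\times1_{\tau_i}),\qquad s\in(\sigma,\sigma').
\end{equation}
The substitution $x\mapsto\pi\cdot x$, $u_{i,\sigma}\mapsto u_{i,\pi\sigma}$ preserves the relations and therefore defines a $*$-functor. Equation (\ref{eq_nat}) holds on the generators and their adjoints, hence everywhere. So we obtain an enlargement as soon as $\mC$ is mapped into it faithfully. We say that it is obtained by {\em adjoining natural unitaries} from $\tau_i$ to $\rho_i$.

We denote by $\mM^\sharp$ the result of adjoining a sequence $u_1,u_2,\ldots$ of natural unitaries from $\iota$ to $\iota$. Sending all of them to identities gives a retraction $e:\mM^\sharp\ra\mM$ commuting with the left action, so $\mM^\sharp$ is an enlargement. Let $\mM_k$ be the \sC subcategory generated by $\mM$ and the $u_{i,\sigma}$ with $i\leq k$. It is stable under the left action. The next proof is a quantitative form of the usual argument showing that epimorphisms of \sC algebras are surjective (cf. \cite{HN95}).

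\begin{lem}
\label{lem_dist}
For $y\in\mM_k(\sigma,\tau)$ we have
$$
\dist(y,(\sigma,\tau))\leq\|y\,u_{k+1,\sigma}-u_{k+1,\tau}\,y\| .
$$
Consequently $N(\sigma,\tau)=(\sigma,\tau)$ in $\mM^\sharp$.
\end{lem}

\begin{proof}
The left side is also the distance $d$ from $y$ to $L(\mC)$ in $L(\mM_k)$, and we may assume $d>0$. Choose a functional of norm one on $L(\mM_k)$ that vanishes on $L(\mC)$ and has value $d$ at $y$. Write it as $\langle\eta,F(\cdot)\xi\rangle$, with $F$ a nondegenerate representation and $\xi,\eta$ unit vectors. Let $P$ be the projection onto the closure of $F(L(\mC))\xi$. Then $P\xi=\xi$ and $P\eta=0$. The unitary $u:=2P-1$ commutes with $F(L(\mC))$ and
$$
\langle\eta,(F(y)u-uF(y))\xi\rangle=2d .
$$
The restrictions of $u$ to the spaces $F(\sigma)$ satisfy (\ref{eq_free}). Hence $F$ extends to $\mM^\sharp$ by $u_{k+1}\mapsto u$ and $u_i\mapsto1$ for $i>k+1$. This proves the inequality.

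Let $x\in N(\sigma,\tau)$. Since $u_{i,\sigma}=\sigma\cdot u_{i,\iota}$, we have $xu_{i,\sigma}=u_{i,\tau}x$ for all $i$. Given $\varepsilon>0$, choose $k$ and $y\in\mM_k(\sigma,\tau)$ with $\|x-y\|<\varepsilon$. The inequality gives $\dist(x,(\sigma,\tau))<3\varepsilon$.
\end{proof}

\begin{lem}
\label{lem_abs}
If all the maps $t\mapsto t\times1_\rho$ are isometric, there is an enlargement in which every object is unitarily equivalent to $\iota$.
\end{lem}

\begin{proof}
We adjoin to $\mC$ a natural unitary from $\rho$ to $\iota$ for every $\rho$. To see that $\mC$ is mapped faithfully, it suffices to find a faithful representation $F$ of $\mC$ that is unitarily equivalent, for every $\rho$, to
$$
F^\rho(\sigma):=F(\sigma\rho),\qquad F^\rho(t):=F(t\times1_\rho).
$$
A state $\varphi$ of $(\sigma,\sigma)$ defines a GNS representation $F_\varphi$ of $\mC$, generated by a vector in $F_\varphi(\sigma)$. Every representation is a direct sum of these. Let $\kappa$ be an infinite cardinal bounding the number of arrows and the number of such states. Let $F$ be the sum of $\kappa$ copies of every $F_\varphi$; it is faithful.

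The total dimension of $F^\rho$ is at most $\kappa$, so $F^\rho$ embeds in $F$. Conversely, by the hypothesis a state $\varphi$ of $(\sigma,\sigma)$ extends along $t\mapsto t\times1_\rho$ to a state of $(\sigma\rho,\sigma\rho)$. The corresponding vector of $F(\sigma\rho)$ generates a copy of $F_\varphi$ in $F^\rho$. As $F^\rho$ is equivalent to $\kappa$ copies of itself, $F$ embeds in $F^\rho$. Two representations embedding in each other are equivalent.
\end{proof}

\begin{thm}
\label{thm_unital}
A tensor \sC category has a unital realization if and only if $\|t\times1_\rho\|=\|t\|$ for every arrow $t$ and every object $\rho$.
\end{thm}

\begin{proof}
Necessity follows from (\ref{eq_strict}). For the converse, take $\mM$ as in Lemma \ref{lem_abs} and apply Lemmas \ref{lem_dist} and \ref{lem_fun} to $\mM^\sharp$.
\end{proof}

For an injective realization, tensoring on the left must also be isometric. This is not sufficient, and the missing condition can be read in the DR-algebra.

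\begin{thm}
\label{thm_inj}
Suppose that the objects of $\mC$ are the distinct powers $\rho^r$, $r\geq0$. Then $\mC$ has a unital injective realization if and only if
\begin{itemize}
\item[{\em (1)}] tensoring by $1_\rho$ is isometric on both sides;
\item[{\em (2)}] if $x\in\oro$ and $\lim_n\dist\big(\widehat\rho^{\,n}(x),(\rho^{n+r},\rho^{n+s})\big)=0$, then $x\in(\rho^r,\rho^s)$.
\end{itemize}
\end{thm}

\begin{proof}
Given such a realization, put $\lambda:=\alpha_\rho$. Condition (1) follows from (\ref{eq_strict}). Let $x$ be as in (2). Since $\widehat\rho$ is isometric and commutes with the circle action, $x\in\oro^{s-r}$. By (\ref{eq_strict}) this space embeds isometrically in $A$, with $\widehat\rho$ corresponding to $\lambda$. For $a\in A$ we get
$$
\|x\lambda^r(a)-\lambda^s(a)x\|=\|\lambda^n(x)\lambda^{n+r}(a)-\lambda^{n+s}(a)\lambda^n(x)\|\longrightarrow0 .
$$
Thus $x\in(\lambda^r,\lambda^s)=(\rho^r,\rho^s)$.

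Now assume (1) and (2). Put $\mM(\rho^r,\rho^s):=\oro$ and $\rho^n\cdot x:=\widehat\rho^{\,n}(x)$. By (\ref{eq_can}) this is an enlargement. All its objects are unitarily equivalent to $\iota$, and its left action is isometric. On $\mM^\sharp$ consider the \sC seminorm
$$
|y|:=\lim_n\|\rho^n\cdot y\| ,
$$
which agrees with the norm on $\mM$. The quotient $\mM^\flat$ by its kernel is an enlargement containing $\mM$, with isometric left action. Since $\|e(y)\|=\|e(\rho^n\cdot y)\|\leq\|\rho^n\cdot y\|$, the retraction $e$ passes to $\mM^\flat$.

Let $x\in N(\rho^r,\rho^s)$ in $\mM^\flat$ and let $\varepsilon>0$. Choose $y$ in some $\mM_k$ with $|x-y|<\varepsilon$. Then $|yu_{k+1,\rho^r}-u_{k+1,\rho^s}y|<2\varepsilon$. For large $n$, Lemma \ref{lem_dist} applied to $\rho^n\cdot y$ gives
$$
\dist(\rho^n\cdot y,(\rho^{n+r},\rho^{n+s}))<2\varepsilon .
$$
As $\varepsilon$ is arbitrary, there are $t_n\in(\rho^{n+r},\rho^{n+s})$ with $|\rho^n\cdot x-t_n|\ra0$. Since $e(t_n)=t_n$,
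$$
|x-e(x)|=|\rho^n\cdot x-e(\rho^n\cdot x)|\leq2\,|\rho^n\cdot x-t_n|\longrightarrow0 .
$$
So $x\in\oro$, and (2) gives $x\in(\rho^r,\rho^s)$. Lemma \ref{lem_fun} now yields a unital realization, which is injective because the left action is isometric.
\end{proof}

\begin{ex}
Let $(\iota,\iota)=\bC$, and for $r,s\geq1$ let $(\rho^r,\rho^s)=\bC$ and $(\iota,\rho^r)=0$. Composition and tensor product are given by multiplication. Then (1) holds, while (2) fails for $x=1$, $r=0$, $s=1$. This category has a unital realization, but no unital injective one.
\end{ex}

\section{The Toeplitz Algebra of a Category.}

The universal constructions of the previous section give no control on ideals or nuclearity. We now replace the natural unitaries by creation operators.

Fix a family $\{\Phi^i\}_{i\in I}$, where $\Phi^i$ is a transfer map from $\rho_i$ to $\tau_i$. We assume that it contains all the maps $t\mapsto t\times1_\tau$, and that $\bN\subset I$ indexes infinitely many copies of the identity, regarded as a transfer map from $\iota$ to $\iota$. Let $\mM$ be the universal \sC category generated by $\mC$ and arrows $S_{i,\sigma}$ from $\sigma\tau_i$ to $\sigma\rho_i$, subject to
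\begin{equation}
\label{eq_toe}
S_{i,\sigma'}^*\,t\,S_{j,\sigma}=\delta_{ij}\,\Phi^i_{\sigma,\sigma'}(t),\qquad t\in(\sigma\rho_j,\sigma'\rho_i).
\end{equation}
We put $L:=L(\mC)$ and $\mT:=L(\mM)$.

\begin{lem}
\label{lem_toe}
There is a Hilbert $L$-bimodule $E=\bigoplus_iE_i$ with $\mT\simeq\mT_E$. The category $\mM$ is an enlargement of $\mC$, and every $\mM(\tau,\iota)$ contains an isometry.
\end{lem}

\begin{proof}
Let $L_0\subset L$ be the linear span of the arrows. On the algebraic direct sum $\bigoplus_\sigma L_01_{\sigma\rho_i}\odot1_{\sigma\tau_i}L$ define
$$
\langle a\otimes_{\sigma'}b,\,c\otimes_\sigma d\rangle:=b^*\,\Phi^i_{\sigma,\sigma'}(a^*c)\,d ,
$$
where the subscript indicates the summand. By property (3) of transfer maps, this form is positive and left multiplication by $a\in L_0$ has norm at most $\|a\|$. Let $E_i$ be the separated completion.

In $\mT_E$, the creation operators of the vectors $1_{\sigma\rho_i}\otimes_\sigma1_{\sigma\tau_i}\in E_i$ satisfy (\ref{eq_toe}). Conversely, by (\ref{eq_toe}) the map $a\otimes_\sigma b\mapsto aS_{i,\sigma}b$ extends to a bimodule map $E\ra\mT$ preserving scalar products. The two universal properties give $\mT\simeq\mT_E$. In particular $\mC$ is embedded in $\mM$.

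By property (2), the substitution $t\mapsto1_\pi\times t$, $S_{i,\sigma}\mapsto S_{i,\pi\sigma}$ preserves (\ref{eq_toe}). It therefore defines the left action. For $s\in(\sigma,\sigma')$ put
$$
z:=(s\times1_{\rho_i})S_{i,\sigma}-S_{i,\sigma'}(s\times1_{\tau_i}).
$$
By (\ref{eq_toe}) and property (1), each of the four terms in $z^*z$ equals $\Phi^i_{\sigma,\sigma}(s^*s\times1_{\rho_i})$ up to its sign. Hence $z=0$. This gives (\ref{eq_nat}) on the generators and their adjoints, and so everywhere. Finally, if $\Phi^i(t)=t\times1_\tau$, then $S_{i,\iota}\in\mM(\tau,\iota)$ is an isometry.
\end{proof}

Let $\bE:\mT\ra L$ be the conditional expectation given by compression to the summand $L$ of $\mF(E)$.

\begin{lem}
\label{lem_exp}
For $x\in\mM(\sigma,\tau)$ we have, in norm,
\begin{equation}
\label{eq_exp}
\bE(x)=\lim_{n\ra\infty}S_{n,\tau}^*\,x\,S_{n,\sigma}\qquad(n\in\bN\subset I).
\end{equation}
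\end{lem}

\begin{proof}
The $S_{n,\sigma}$ are isometries, so it suffices to check a total set. For $x\in(\sigma,\tau)$ the formula is (\ref{eq_toe}). It remains to consider
$$
x=T_{\xi_1}\cdots T_{\xi_k}T_{\eta_l}^*\cdots T_{\eta_1}^*,\qquad k+l>0,
$$
where each vector lies in one of the $E_i$. Here $\bE(x)=0$. If $k>0$, then $S_{n,\tau}^*T_{\xi_1}=0$ for all but at most one $n$. If $l>0$, the same holds for $T_{\eta_1}^*S_{n,\sigma}$.
\end{proof}

\begin{thm}
\label{thm_all}
Every tensor \sC category $\mC$ has a realization on a unital \sC algebra $A$. One can take $A$ separable if $\mC$ is separable, and nuclear if every $(\sigma,\sigma)$ is nuclear.
\end{thm}

\begin{proof}
Let $x\in N(\sigma,\tau)$. Applying the definition to $a=S_{n,\iota}$ we get $xS_{n,\sigma}=S_{n,\tau}x$. Hence $x=S_{n,\tau}^*xS_{n,\sigma}$ for all $n$, and $x=\bE(x)\in(\sigma,\tau)$ by (\ref{eq_exp}). Lemmas \ref{lem_fun} and \ref{lem_toe} give a realization on $A=1_\iota\mT1_\iota$.

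If $\mC$ is separable and $I$ is countable, then $\mT$ is separable. The algebra $L$ is the closure of the sum of the ideals generated by the $1_\sigma$, and these are Morita equivalent to the $(\sigma,\sigma)$. If the latter are nuclear then so is $L$, and by Thm.~\ref{thm_pim} so are $\mT$ and $A$.
\end{proof}

The same formula determines the ideals. We call a closed ideal $K$ of $L$ {\em invariant} if $\Phi^i_{\sigma,\sigma'}(t)\in K$ for all $i,\sigma,\sigma'$ and all $t\in K\cap(\sigma\rho_i,\sigma'\rho_i)$.

\begin{prop}
\label{prop_id}
The map $\mJ\mapsto\mJ\cap L$ is a bijection from the closed ideals of $\mT$ onto the invariant ideals of $L$. Its inverse sends $K$ to the ideal $\langle K\rangle$ that it generates.
\end{prop}

\begin{proof}
Let $K$ be invariant. Then $\langle E,KE\rangle\subseteq K$, so $KE\subseteq EK$ and $E/EK$ is a Hilbert $L/K$-bimodule. Its Fock module is $\mF(E)/\mF(E)K$. The universal property gives a surjection $\mT_{E/EK}\ra\mT/\langle K\rangle$. Composing it with the action on $\mF(E)/\mF(E)K$ we obtain the Fock representation, which is faithful. So $\langle K\rangle$ is the kernel of the action of $\mT$ on this module, that is,
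\begin{equation}
\label{eq_ker}
\langle K\rangle=\{x\in\mT:\bE(T_\xi^*xT_\eta)\in K\ \mbox{for all}\ \xi\in E^{\otimes k},\ \eta\in E^{\otimes l},\ k,l\geq0\}.
\end{equation}
In particular $\langle K\rangle\cap L=K$.

Conversely, let $\mJ$ be a closed ideal of $\mT$. Then $K:=\mJ\cap L$ is invariant by (\ref{eq_toe}), and $\bE(\mJ)\subseteq K$ by (\ref{eq_exp}). Now (\ref{eq_ker}) gives $\mJ\subseteq\langle K\rangle$, and the opposite inclusion is clear.
\end{proof}

\section{Continuous Fields of Cuntz Algebras.}

We now include right inverses among the transfer maps.

\begin{thm}
\label{main-thm}
Let $\mC$ be a tensor \sC category with enough right inverses and $(\iota,\iota)=C(\Omega)$.
\begin{itemize}
\item[{\em (1)}] $\mC$ has a realization on the \sC algebra of a continuous field of simple unital \sC algebras over $\Omega$.
\item[{\em (2)}] If $\mC$ is separable and every $(\sigma,\sigma)$ is nuclear, then $\mC$ has a realization on $C(\Omega)\otimes\mO_2$.
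\end{itemize}
In both cases the realization can be taken unital if $(1_\rho)_\om\neq0$ for all $\rho$ and $\om$.
\end{thm}

\begin{proof}
(1) Let the family $\{\Phi^i\}$ contain all the right inverses. By (\ref{eq_nat}) with $s=f\in C(\Omega)$, the arrows $f\times1_\sigma$ define a central multiplier of $\mT$. Thus $L$, $\mT$ and $A=1_\iota\mT1_\iota$ are $C(\Omega)$-algebras. The ideal $C_\om L$ is invariant by property (1) of transfer maps, and it does not contain $1_\iota$.

Let $K$ be an invariant ideal strictly containing $C_\om L$. It contains an arrow $t$ with $t_\om\neq0$. Hence it contains a function $\Phi_{\iota,\iota}(t^*t)$ that does not vanish at $\om$. As $C_\om\subset K$, we get $1_\iota\in K$. By invariance under right tensoring, $K$ contains every $1_\tau$, so $K=L$.

By Prop.~\ref{prop_id}, $C_\om\mT$ is a maximal ideal and $C_\om\mT\cap L=C_\om L$. Therefore $A_\om:=A/C_\om A$ is a nonzero corner of a simple algebra, and is simple. Every irreducible representation of $A$ factors through one of the $A_\om$. The canonical map ${\rm Prim}\,A\ra\Omega$ is thus a continuous bijection from a compact space onto a Hausdorff space, hence a homeomorphism. It follows that the norm functions $\om\mapsto\|a_\om\|$ are continuous. The realization is the one constructed in Thm.~\ref{thm_all}.

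(2) For each $\rho$, bounded sets of linear maps $(\rho,\rho)\ra C(\Omega)$ are separable and metrizable for pointwise norm convergence. So there are countably many right inverses of $\rho$ whose components $\Phi_{\iota,\iota}$ are pointwise dense among all such components. These suffice for the argument in (1). We may therefore take $I$ countable, and then $A$ is separable and nuclear with primitive ideal space $\Omega$. By Thm.~\ref{thm_kir}, $A\otimes\mO_2\simeq C(\Omega)\otimes\mO_2$. After composing with a homeomorphism of $\Omega$, this isomorphism is $C(\Omega)$-linear. Now apply Lemma \ref{lem_o2}.

Finally, $\alpha_\rho(1)$ is equivalent to $1_\rho$ in $\mT$. Under the last hypothesis it is nonzero in every $A_\om$, hence full. Lemma \ref{lem_o2} then gives a unital realization on $A\otimes\mO_2$, which is a continuous field with simple fibers $A_\om\otimes\mO_2$.
\end{proof}

Together with Lemma \ref{lem_conj}, this gives the following result.

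\begin{cor}
\label{cor_conj}
Every separable tensor \sC category with conjugates and $(\iota,\iota)=C(\Omega)$ is equivalent to a full tensor subcategory of $\End(C(\Omega)\otimes\mO_2)$.
\end{cor}

The endomorphisms obtained in this way may move the center. Suppose now that $f\times1_\rho=1_\rho\times f$ for all $f\in C(\Omega)$ and all $\rho$, as happens in braided categories. Then the fibers $(\rho,\sigma)_\om$ form a tensor \sC category $\mC_\om$ with simple identity object, and all the $\mC_\om$ are realized at once.

\begin{cor}
\label{cor_fam}
In this situation, assume the hypotheses of Thm.~\ref{main-thm}(2) and that every $(1_\rho)_\om$ is nonzero. Then the realization is given by unital endomorphisms $\alpha_{\rho,\om}$ of $\mO_2$ which depend continuously on $\om$ in the pointwise norm topology. For every $\om$, the map $\rho\mapsto\alpha_{\rho,\om}$ is a realization of $\mC_\om$.
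\end{cor}

\begin{proof}
The left action on $\mM$ is now $C(\Omega)$-linear. It therefore passes to $\mM/C_\om\mM$, which is an enlargement of $\mC_\om$ because $C_\om\mT\cap L=C_\om L$. Formula (\ref{eq_exp}) holds in the quotient, so the proof of Thm.~\ref{thm_all} shows that $\mC_\om$ is realized on $A_\om$. The constructions of Lemma \ref{lem_o2} commute with passing to fibers. Finally, a $C(\Omega)$-linear endomorphism of $C(\Omega)\otimes\mO_2$ is a continuous family of endomorphisms of $\mO_2$.
\end{proof}

\begin{ex}
Let $G$ be a compact metrizable group acting on a compact metrizable space $Y$. The Hermitian $G$-vector bundles over $Y$ form, up to equivalence, a separable symmetric category with conjugates, and $\Omega=Y/G$. The stabilizers may jump, so this field of categories need not be locally trivial. It is nevertheless a full category of endomorphisms of $C(Y/G)\otimes\mO_2$.
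\end{ex}

\begin{ex}
Let $\Omega=[q_0,1]$ with $0<q_0<1$. Inside the category of vector bundles over $\Omega$, consider the tensor \sC category generated by $C(\Omega)$, the trivial bundle of rank two and the arrow
$$
q\mapsto q^{-1/2}e_1\otimes e_2-q^{1/2}e_2\otimes e_1 .
$$
It has conjugates, and its fiber at $q$ consists of the tensor powers of the fundamental representation of $SU_q(2)$. We obtain a continuous path of irreducible endomorphisms $\alpha_q$ of $\mO_2$, of dimension $q+q^{-1}$, whose powers have exactly the intertwiners of $SU_q(2)$.
\end{ex}

We close with a class of categories, in general without conjugates, for which the hypothesis of Thm.~\ref{main-thm} is necessary. Let $\mG$ be a small strict monoidal groupoid such that $\mG(\iota,\iota)$ is trivial and tensoring by an identity, on either side, is injective on every $\mG(\sigma,\tau)$. Completing the linear spans of the sets $\mG(\sigma,\tau)$ in the regular representation, we get a tensor \sC category $C^*_r(\mG)$.

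\begin{prop}
\label{prop_grp}
The following are equivalent:
\begin{itemize}
\item[{\em (1)}] $C^*_r(\mG)$ has a realization on a simple \sC algebra;
\item[{\em (2)}] if $g\in\mG(\sigma\rho,\sigma'\rho)$, $h\in\mG(\pi\sigma,\pi\sigma')$ and $1_\pi\times g=h\times1_\rho$, then $g\in\mG(\sigma,\sigma')\times1_\rho$;
\item[{\em (3)}] $C^*_r(\mG)$ has enough right inverses.
\end{itemize}
If $\mG$ is countable and the groups $\mG(\sigma,\sigma)$ are amenable, these conditions hold if and only if $C^*_r(\mG)$ has a unital realization on $\mO_2$.
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2). By Lemma \ref{lem_o2} we may take the realization unital, and it is injective by simplicity. By (\ref{eq_strict}), $\alpha_\pi(g)=h\in(\alpha_\pi\alpha_\sigma,\alpha_\pi\alpha_{\sigma'})$. Hence $g\in(\alpha_\sigma,\alpha_{\sigma'})$, which means that $g\in(\sigma,\sigma')\times1_\rho$. Comparing Fourier coefficients, we get $g\in\mG(\sigma,\sigma')\times1_\rho$.

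(2) $\Rightarrow$ (3). Let $\mG^\rho$ be the groupoid with the objects of $\mG$ and with $\mG(\sigma\rho,\sigma'\rho)$ as the set of arrows from $\sigma$ to $\sigma'$. Right tensoring makes $\mG$ a subgroupoid of $\mG^\rho$. Let $\Phi$ be the canonical conditional expectation between their reduced \sC algebras. Thus $\Phi(k\times1_\rho)=k$, and $\Phi$ vanishes on the other elements of $\mG^\rho$. It has properties (1) and (3) of a transfer map, and the remaining property follows from our hypothesis and the injectivity of tensoring. Moreover $\Phi_{\iota,\iota}$ is the canonical trace of $C^*_r(\mG(\rho,\rho))$, which is faithful.

The implication (3) $\Rightarrow$ (1) and the last assertion follow from Thm.~\ref{main-thm}.
\end{proof}

\begin{ex}
Let $\mG$ be a countable monoid, with identity arrows only. It is realized by mutually inequivalent irreducible endomorphisms of $\mO_2$ if and only if the equations $\pi\sigma=\pi\sigma'$ and $\sigma\rho=\sigma'\rho$ together imply $\sigma=\sigma'$. Condition (2) also holds for the disjoint union of the symmetric groups $S_n$ and for that of the braid groups $B_n$. Thus $\mO_2$ has an irreducible endomorphism with $(\alpha^n,\alpha^n)=\bC[S_n]$ for all $n$, and some simple \sC algebra has one with $(\alpha^n,\alpha^n)=C^*_r(B_n)$.
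\end{ex}

\section{Final Remarks.}

In \cite{Vas03} it is proposed to approach duality for categories with non simple identity object through endomorphisms of \sC algebras with center. By Thm.~\ref{thm_all} this entails no loss of generality. For separable categories with conjugates, one algebra for each $\Omega$ is enough.

We have not characterized in general the categories that can be realized on a simple algebra. Prop.~\ref{prop_grp} shows that there are obstructions, but we do not know whether right inverses are always necessary. Likewise, a realization on $C(\Omega)\otimes\mO_2$ forces the algebras $(\sigma,\sigma)$ to be exact, and we do not know whether exactness can replace nuclearity in Thm.~\ref{main-thm}(2). No uniqueness of realizations is asserted.

\end{document}
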